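\documentclass[a4paper,11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\parskip \medskipamount

\title{The Graham-Pollak Problem for 5-Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\begin{document}

\maketitle

\begin{abstract}
Let $f_r(n)$ be the smallest size of a partition of the complete $r$-graph on $n$ vertices into complete $r$-partite $r$-graphs, and let $c_r$ be the upper limit of $f_r(n)/\binom{n}{\lfloor r/2\rfloor}$. One always has $c_r\le 1$, and theorems of Graham and Pollak and of Alon give $c_2=c_3=1$.

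Leader, Mili\'cevi\'c and Tan asked whether $c_5<1$. We answer this question by proving that $c_5\le 8/9$. It follows that $c_r<1$ if and only if $r\ge4$.
\end{abstract}

\emph{Keywords: }Hypergraph, Decomposition, Graham-Pollak

\section{Introduction}

How many complete bipartite graphs are needed to partition the edges of $K_n$? Stars show that $n-1$ are enough, and the theorem of Graham and Pollak~\cite{graham1,graham2} says that no partition does better. See \cite{tverberg,peck,vishwanathan} for further proofs.

Aharoni and Linial (see \cite{alon}) raised the same question for hypergraphs. Write $f_r(n)$ for the least number of complete $r$-partite $r$-graphs whose edge sets partition the $r$-subsets of an $n$-set, and put
\[
c_r=\limsup_{n\to\infty} f_r(n)\Big/\binom{n}{\lfloor r/2\rfloor}.
\]
If we list each $r$-set in increasing order, and group together those that agree in all even positions, we obtain a partition which shows that $c_r\le1$. Alon~\cite{alon} proved that $f_3(n)=n-2$, so that $c_3=1$, and that $c_{2d}$ and $c_{2d+1}$ are both at least $2/\binom{2d}{d}$. Lower-order terms were later improved by Cioab\u{a}, K\"undgen and Verstra\"ete~\cite{cioaba1} and by Cioab\u{a} and Tait~\cite{cioaba2}.

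The first asymptotic improvement was due to Leader, Mili\'cevi\'c and Tan~\cite{lmt}, who proved that $c_r\le 14/15$ for even $r\ge4$, and asked whether $c_5<1$. This is the decisive case, since $c_r\le c_5$ for every $r\ge4$. Leader and Tan~\cite{lt} showed that $c_{295}<1$ and that $c_r\to0$, and repeated the question. Babu and Vishwanathan~\cite{bv} replaced $295$ by $113$. Recently Babu~\cite{babu} replaced it by $65$, and also proved that $c_4\le 11/12$. These results for odd $r$ all pay a factor of at least $2$, which they recover by using the saving for $r=4$ many times. They therefore need $r$ to be large.

In this paper we prove that $c_5\le 8/9$. Thus the simple partition above is asymptotically optimal precisely when $r\le3$.

We do not determine $c_5$, for which the lower bound remains $1/3$. It would be interesting to know whether Alon's lower bound can be improved for some odd $r\ge5$.

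\section{Main Result}

We begin with the idea of the proof. Split the vertices into many \emph{layers} of size $n$. The usual construction then spends about $n^2$ complete 5-partite 5-graphs on each pair of layers. Now take four layers $A,X,B,Y$, match $A$ with $X$ and $B$ with $Y$, and call matched vertices twins. The four pairs $AB$, $AY$, $XB$, $XY$ can be handled in a different way. A first family of size $n^2$ deals with the edges containing no twins, and a second family of size $n^2$ deals with many of the others. What remains is essentially the edges having twins in $A\cup X$ and two vertices in $Y$, and the edges having twins in $B\cup Y$ and two vertices in $X$. Each of these two remainders costs $n^2$, so as yet nothing has been gained.

Suppose however that $K$ such quadruples share the layers $X$ and $Y$. When their remainders are added up, the main term is a sum of \emph{4-uniform} problems, one in the link of each vertex of $X\cup Y$, and on these we can save a factor of $3$. We thus spend about $(2+\frac23)Kn^2$ on about $3K$ pairs of layers, which gives the ratio $8/9$. Most of the work lies in turning this calculation, which involves multiplicities and signs, into a true partition.

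We borrow two devices from earlier work. Splitting into many classes comes from \cite{lt}, and letting the decomposition of one factor of a product vary with the edge of the other factor comes from \cite{lmt}. Merging several products and then removing the cross terms together is reminiscent of Pan's trilinear aggregation~\cite{pan}. The passage from weighted partitions to true ones in a high power is in the spirit of Gruslys, Leader and Tomon~\cite{glt}. No result from these papers is needed.

A \emph{block} is a complete $r$-partite $r$-graph, for any $r$, and $[S_1,\dots,S_r]$ is the block with parts $S_1,\dots,S_r$. Empty blocks are ignored. We write $f(H)$ for the least number of blocks that partition $H$, and $S^{(r)}$ for the set of $r$-subsets of $S$. If $H$ and $H'$ have disjoint vertex sets, then $H\times H'$ consists of all unions of an edge of $H$ and an edge of $H'$, so that $f(H\times H')\le f(H)f(H')$. We identify hypergraphs with their indicator functions and extend $\times$ bilinearly. Using stars, any blow-up $H$ of a graph on $t$ vertices has $f(H)<t$.

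A \emph{cube} is a copy of $[m]^D$, where $D$ is fixed and $m\to\infty$. A \emph{$d$-line} is a set of $m$ points of a cube that differ only in coordinate $d$. For points $z,z'$ of the same or different cubes, $\Delta(z,z')\subset[D]$ is the set of coordinates in which they differ. Given a fixed number of disjoint cubes, order their points by cube and then lexicographically. The \emph{pattern} of a set $\{z_1<\dots<z_r\}$ records the cube of each $z_i$ and, for all $i,j,d$, whether coordinate $d$ of $z_i$ is less than, equal to or greater than that of $z_j$. An $r$-graph is \emph{patterned} if membership of it depends only on the pattern.

\begin{lemma}\label{pattern}
A patterned $r$-graph $H$ has $f(H)=O(m^{D\lfloor r/2\rfloor})$, where the constant depends only on $r$, $D$ and the number of cubes.
\end{lemma}

\begin{proof}
It is enough to consider one pattern. The $r$-tuples with this pattern form a product, over the $D$ coordinates, of subsets of $[m]^r$, each defined by prescribing the relative order of the $r$ entries. In such a subset, sort the entries and fix the values of those in even positions. The other entries then range independently over intervals, so the subset is a disjoint union of at most $m^{\lfloor r/2\rfloor}$ boxes. Take products of these boxes. Every tuple in such a product is strictly increasing, so its $r$ sides are disjoint, and it gives a block.
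\end{proof}

Our second lemma converts identities with signs into partitions. The setting is as follows. Let $\cA$ be a patterned 3-graph on a union of cubes, and let $\Gamma$ be a graph, with loops allowed, whose vertices are some further cubes. For each $\tau\in\cA$ and $uv\in\Gamma$ we are given a family $\cS(\tau,uv)$ of subsets of $[K]$, where $K\le D$. This family depends on $\tau$ only through its pattern, and it contains $\emptyset$ if $u=v$. Let
\[
H=\{\tau\cup\{z,z'\}:\ \tau\in\cA,\ uv\in\Gamma,\ z\in u,\ z'\in v,\ \Delta(z,z')\notin\cS(\tau,uv)\}.
\]
The \emph{charge} of $H$ is the function on $\cA\times\Gamma$ given by
\[
\rho(\tau,uv)=-\sum_{S\in\cS(\tau,uv)}(-1)^{|S|}.
\]
A \emph{looped clique} is a complete graph, possibly on one vertex, with a loop at every vertex.

\begin{lemma}\label{absorb}
Suppose that $\rho=\sum_i\lambda_i\,\cA_i\times\Gamma_i$, where the $\lambda_i$ are integers, each $\cA_i\subset\cA$ is patterned, and each $\Gamma_i\subset\Gamma$ is a complete bipartite graph or a looped clique. If $D$ is large enough in terms of $K$ and $\sum_i|\lambda_i|$, then
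\[
f(H)\le m^D\sum_i f(\cA_i)+o(m^{2D}).
\]
\end{lemma}

\begin{proof}
Put $D_0=K+2\sum_i|\lambda_i|$, and suppose that $D\ge D_0+2^{D_0}$. For each $i$ choose a family $\cS_i$ of $|\lambda_i|$ subsets of $[D_0]\setminus[K]$, of size $2$ if $\lambda_i>0$ and of size $1$ if $\lambda_i<0$, with no set chosen twice. Let $G_i$ be the graph of all pairs $zz'$ with $z\in u$, $z'\in v$, $uv\in\Gamma_i$ and $\Delta(z,z')\in\cS_i$. This is a blow-up of a graph on $[m]^D$, or of a bipartite graph between two copies of $[m]^D$, so $f(G_i)\le m^D$. The 5-graphs $\cA_i\times G_i$ are disjoint subsets of $H$, and we remove them. The effect is to add $\cS_i$ to $\cS(\tau,uv)$ whenever $\tau\in\cA_i$ and $uv\in\Gamma_i$. By hypothesis, each enlarged family $\cS$ has equally many sets of even and of odd size.

We claim that the subsets of $[D]$ outside such a family $\cS$ can be split into pairs of the form $\{R,R\cup\{d\}\}$. Pair each even set $S\in\cS$ with an odd set $S'\in\cS$, and give each pair its own coordinate $d$ with $D_0<d<D$. Take a path
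\[
S,\ S\cup\{d\},\ \dots,\ S'\cup\{d\},\ S'
\]
in which each of the middle steps changes one element of $[D_0]$. These paths are disjoint, they meet $\cS$ only at their ends, and each has an even number of vertices. Along each path, pair off the interior sets consecutively, and also pair off consecutively all the sets $R\cup\{D\}$ with $R$ on the path. Finally, pair every $R\subset[D-1]$ that lies on no path with $R\cup\{D\}$. This proves the claim.

For one of our pairs $\{R,R\cup\{d\}\}$, consider the graph of all $zz'$ with $z\in u$, $z'\in v$ and $\Delta(z,z')\in\{R,R\cup\{d\}\}$. It is a blow-up of a graph whose vertices are $d$-lines (note that $R\neq\emptyset$ if $u=v$), so it needs only $O(m^{D-1})$ blocks. We multiply these by the $O(m^D)$ blocks that Lemma~\ref{pattern} gives for each pattern of $\tau$. This partitions the rest of $H$ into $O(m^{2D-1})$ blocks.
\end{proof}

The third lemma provides the factor of $3$. For an integer-valued function $\phi$ on $S^{(2)}$, let $\|\phi\|$ be the least number of complete bipartite graphs of which $\phi$ is an integer combination. For $\phi$ on $S^{(2)}\times T^{(2)}$, define $\|\phi\|$ in the same way, using products of a complete bipartite graph on $S$ and one on $T$. This quantity is subadditive, and $\|\phi\times\psi\|\le\|\phi\|\|\psi\|$. Moreover,
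\begin{equation}\label{cliques}
\Big\|S^{(2)}-\sum_{i=1}^t S_i^{(2)}\Big\|<t\qquad\text{whenever $S_1,\dots,S_t$ partition $S$.}
\end{equation}

\begin{lemma}\label{third}
Let $\epsilon>0$ and let $K$ be sufficiently large. There are a set $J$, disjoint from $[K]$ and with $|J|\ge K$, and a 4-graph $\mathcal H$ on $[K]\cup J$ with the following properties. Here $\mathcal H_j$ is the set of edges having exactly $j$ vertices in $J$.
\begin{enumerate}[(i)]
\item $\mathcal H_0=\emptyset$ and $f(\mathcal H)\le K|J|/3$.
\item $\mathcal H_3$ is a disjoint union of at most $\epsilon K|J|$ blocks, each with one part in $[K]$ and three parts in $J$.
\item $\|\mathcal H_2-2\,[K]^{(2)}\times J^{(2)}\|\le\epsilon K|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $q$ large in terms of $\epsilon$, and put $s=q^2$. Call two distinct points of the grid $[q]^2$ \emph{aligned} if they share a row or a column. The \emph{height} of a point is the sum of its two entries, so aligned points have different heights.

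Let $\Omega$ consist of points $u_i,v_i,w_i$ $(1\le i\le s)$ and $2q$ spare points, one of which is called $z$. Identify the $w_i$ with the points of $[q]^2$. For $2\le i<s$ we define two ordered triples of disjoint subsets of $\Omega$. If $i$ is even, let
\[
T_i=(T_{i1},T_{i2},T_{i3})=(\{u_i\},\{u_{i+1}\},\{u_1,\dots,u_{i-1}\}),
\]
and if $i$ is odd use the same formula with $v$ in place of $u$. Let $T_i'=(\{w_i\},\{z\},Z_i)$, where $Z_i$ is obtained from $\{w_1,\dots,w_{i-1}\}$ by replacing the points aligned with $w_i$ by distinct spare points other than $z$. The $2(s-2)$ complete 3-partite 3-graphs given by these triples are edge-disjoint. Since corresponding sets of $T_i$ and $T_i'$ have the same size, there is a permutation $\sigma_i$ of $\Omega$ with $\sigma_iT_i'=T_i$.

Write $\partial T$ for the complete tripartite \emph{graph} given by a triple $T$, and put $\phi=\sum_i(\partial T_i-\partial T_i')$. We claim that
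\begin{equation}\label{phi}
\|\phi-\Omega^{(2)}\|=O(q\log q).
\end{equation}
Apart from $O(1)$ stars, $\sum_i\partial T_i$ is the sum of the cliques on the $u_i$ and on the $v_i$. On the $w_i$, apart from one star, $\sum_i\partial T_i'$ is the clique minus the row cliques minus the column cliques. By \eqref{cliques}, this is \emph{minus} the clique, up to $O(q)$ complete bipartite graphs. Its remaining values are at most $s$ and lie on pairs containing a spare point, so by binary expansion they form a combination of $O(q\log q)$ stars. Another use of \eqref{cliques} gives \eqref{phi}.

Let $t$ be the largest integer with $t^3|\Omega|\le K$, and regard $\Omega\times[t]^3$ as a subset of $[K]$. Let $\Sigma$ be the symmetric group on $\Omega$, and set
\[
\Xi=\Sigma\times\{2,\dots,s-1\}\times[3]\times[t],\qquad E=([q]^2)^{\Xi},\qquad J=\Sigma\times E.
\]
As $|J|$ grows exponentially in $t$, we have $|J|\ge K$. Write $E_\pi=\{\pi\}\times E$. For $\xi=(\pi,i,j,\mu)\in\Xi$ and $x\in E$, define $N_\xi(x)\subset J$ by considering each $y\in E$ that differs from $x$ in coordinate $\xi$ only. We include $(\pi,y)$ if $y_\xi$ is lower than $x_\xi$ and aligned with it. We include $(\pi\sigma_i,y)$ if $y_\xi$ is higher than $x_\xi$ and not aligned with it. Put
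\[
G_\xi=\sum_{x\in E}\big[\{(\pi,x),(\pi\sigma_i,x)\},\,N_\xi(x)\big].
\]
The summands are edge-disjoint. Indeed, fix all the coordinates other than $\xi$. In $E_\pi$ we get each aligned pair once, and in $E_{\pi\sigma_i}$ we get each non-aligned pair of different heights once. Between the two sets we get, once each, the pairs whose end in $E_\pi$ is strictly lower than the other end. Splitting by rows, columns and heights, and using \eqref{cliques}, we find that
\begin{equation}\label{gxi}
\|G_\xi-2E_\pi^{(2)}+2E_{\pi\sigma_i}^{(2)}\|=O(|E|/q).
\end{equation}

For each $\theta\in[t]^3$, $\pi\in\Sigma$, $2\le i<s$ and $x\in E$, take the block with the four parts
\[
\{(\pi,x),(\pi\sigma_i,x)\}\qquad\text{and}\qquad(\pi T_{ij}\times\{\theta\})\cup N_{(\pi,i,j,\theta_j)}(x)\quad(j=1,2,3).
\]
Let $\mathcal H$ be the union of these blocks. We check that an edge determines its block. Any vertex of the edge in $[K]$ determines $\theta$. If the edge has just one vertex $(\pi_0,x)$ in $J$, then the other three form a transversal of $\pi_0T_i$ (when $\pi=\pi_0$) or of $\pi_0T_i'$ (when $\pi\sigma_i=\pi_0$), and this determines $i$ and $\pi$. If it has two vertices in $J$, they determine a coordinate $\xi$, hence $\pi$ and $i$, and then $x$, since the summands of $G_\xi$ are disjoint. If it has three or four, then $x$ is the only one of their positions in $E$ that differs from each of the others in a single coordinate. These coordinates determine $\pi$ and $i$, and also $\theta$ in the case of four vertices.

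There are at most $t^3s|J|\le K|J|/3$ blocks, which proves (i). For (ii), fix $\pi,i,x,j$ and the two entries of $\theta$ other than $\theta_j$. As $\theta_j$ varies, the edges of $\mathcal H_3$ that use $\pi T_{ij}$ form a single block. This gives at most $K|J|/t$ blocks in all.

Finally, writing $\{j,j',j''\}=[3]$, we have
\[
\mathcal H_2=\sum_{\theta,\pi,i,j}\big[\pi T_{ij'}\times\{\theta\},\,\pi T_{ij''}\times\{\theta\}\big]\times G_{(\pi,i,j,\theta_j)}.
\]
We make three replacements, measuring each error by $\|\cdot\|$. By \eqref{gxi} and the identity $\pi T_i=\pi\sigma_iT_i'$, we may replace $\mathcal H_2$ by $2\sum_{\theta,\pi}(\pi\phi)_\theta\times E_\pi^{(2)}$ with error $O(K|J|/q)$. Here the subscript $\theta$ denotes the copy on $\Omega\times\{\theta\}$. By \eqref{phi}, we may then replace each $\pi\phi$ by $\Omega^{(2)}$, with total error $O(K|J|(\log q)/q)$. By \eqref{cliques}, the result differs from $2[K]^{(2)}\times J^{(2)}$ by $O(K|J|(1/q+1/t))$. The implied constants are absolute, so (iii) follows.
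\end{proof}

\begin{thm}\label{main}
We have $c_5\le 8/9$. In other words, $f_5(n)\le\left(\frac89+o(1)\right)\binom n2$.
\end{thm}

\begin{proof}
Let $\epsilon>0$. Fix an even $K\ge7/\epsilon$ for which Lemma~\ref{third} holds, and take $J$ and $\mathcal H$ from that lemma. Next fix a large $D$, and then a large $N$. Asymptotic notation refers to $m\to\infty$.

Let $I=J\times[m]^D$, ordered lexicographically, and put $n=|I|$. A \emph{layer} is a copy of $I$, and so is a union of $|J|$ cubes. The vertex of a layer $A$ with \emph{index} $k\in I$ is written $a_k$, the sets of vertices of $A$ before and after it are $A_{<k}$ and $A_{>k}$, and similarly for other letters. Our vertex set consists of $N$ \emph{classes}, arranged in a line. Each class consists of layers labelled by the elements of $G=\mathbb Z_3\times\mathbb Z_{K+1}$. The \emph{shape} of a 5-set is the list of its non-zero intersection sizes with the classes.

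\noindent\textbf{Three families of blocks.}
We do the following for every two classes $V$ and $W$, with $V$ before $W$. For $g\in G$, let $X\subset V$ and $Y\subset W$ be the layers with label $g$. For $h\in[K]$, let $A^h\subset V$ have label $g+(1,-h)$ and let $B^h\subset W$ have label $g+(1,h)$. We call $(A^h,X,B^h,Y)$ a \emph{quadruple}, and we often omit $h$. Its \emph{twins} are the pairs $\{a_k,x_k\}$ and $\{b_l,y_l\}$.

In the pairs of layers $(A,Y)$, $(X,B)$, $(A,B)$, the label in $W$ minus the label in $V$ is $(2,h)$, $(1,h)$, $(0,2h)$ respectively. As $K+1$ is odd, these $3K$ differences are distinct and non-zero. Also, the set $\{A,X\}$ determines which of its members is $A$, by the first entries of the labels, and the same rule picks out $B$ from $\{B,Y\}$. Hence:
\begin{itemize}
\item[$(*)$] Two different quadruples share at most one layer of $V$ and at most one layer of $W$. If they share one of each, these are the layers $X$ and $Y$ of both.
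\end{itemize}

\emph{Family 1.} For each quadruple and all $k,l\in I$, let $S$ consist of the $a_{k'}$ and $x_{k'}$ with $k'<k$ on the $h$-line through $k$. Let $S'$ consist of the $b_{l'}$ and $y_{l'}$ with $l'<l$ on the $h$-line through $l$. Take the block
\[
\big[\{a_k,x_k\},\ S,\ \{b_l,y_l\},\ S',\ \text{all other vertices}\big].
\]
(These are blow-ups of the blocks in \cite[Lemma 1]{bv}.)

\emph{Family 2.} For each quadruple and all $k,l\in I$, take the block
\[
\big[\{a_k\},\ \{b_l\},\ \{x_k,y_l\},\ P,\ Q\big],
\]
where $P$ is the union of $A_{<k}$, $B_{>l}$, $Y\setminus\{y_l\}$ and the classes strictly between $V$ and $W$, and $Q$ consists of all other vertices. In particular $Q$ contains $B_{<l}$, $A_{>k}$ and $X\setminus\{x_k\}$.

\emph{Family 3.} For each $g\in G$, $k\in I$ and $p\in[m]^D$, embed $\mathcal H$ by sending $h\in[K]$ to $a^h_k$ and $v\in J$ to $y_{(v,p)}$. Partition this copy into at most $K|J|/3$ blocks, and add $\{x_k\}$ to each as a fifth part. Do the same with the roles of $(A^h,X)$ and $(B^h,Y)$ interchanged.

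The number of blocks chosen for the pair $V,W$ is at most
\begin{equation}\label{count}
|G|\left(Kn^2+Kn^2+\tfrac23Kn^2\right)=\tfrac83K|G|n^2.
\end{equation}

\noindent\textbf{The blocks are edge-disjoint.}
Let $e$ be an edge of one of the blocks. We first show that $e$ determines $\{V,W\}$. It meets both $V$ and $W$ and has at most one vertex in any other class, so this is clear for the shapes $(4,1)$, $(3,2)$ and $(2,2,1)$. The only other possible shapes are $(2,1,1,1)$ and $(3,1,1)$. They arise only in Family 2, and the class $U$ holding more than one vertex of $e$ is one of $V,W$.

For the shape $(2,1,1,1)$, exactly one vertex of $e$ lies strictly between $V$ and $W$. So the partner of $U$ is the middle one of the other three classes met by $e$, in the cyclic order starting from $U$.

For the shape $(3,1,1)$, let $U_1,U_2$ be the other classes met by $e$, and suppose that $e$ lies in a block for $\{U,U_1\}$ and in a block for $\{U,U_2\}$. In each block, $e\cap U$ consists of twins and a third vertex. If $U_1,U_2$ are on the same side of $U$, the third vertex is in $P$ for exactly one of the blocks. If they are on opposite sides, it is in $P$ for both. Either way $e\cap U$ meets only two layers, so the twins, the third vertex and the layer playing the role of $A$ or $B$ are the same for both blocks. When $U$ plays the role of $V$, the third vertex is in $P$ exactly if it precedes the twin in that layer. When $U$ plays the role of $W$, it is in $P$ exactly if this fails. So the two blocks agree about the third vertex in the first case and disagree in the second, a contradiction.

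Now fix $V$ and $W$. An edge from Family 3 meets one of these classes within a single layer, whose label is $g$, and meets the other in distinct layers. This determines $g$ and which half of the family is used. It then determines $k$ and $p$, so Family 3 is edge-disjoint. Such an edge is not in Family 1, because its vertices in $V$ all have the same position in $[m]^D$. It is not in Family 2, because it meets no layer of $V$ and layer of $W$ with a non-zero difference $(0,2h)$.

Suppose that $e$ is in two blocks of Family 1. Their quadruples share a layer in each class, so they have the same $g$ by $(*)$. A class containing exactly two vertices of $e$ determines $h$. There is just one $h$-line containing the indices of two or more vertices of $e\cap(A\cup X)$, and $k$ is the second smallest of these indices. Similarly $l$ is determined, so the blocks are equal.

Suppose next that $e$ is in a block of Family 2, say with $a_k,x_k,b_l\in e$; the case $a_k,b_l,y_l\in e$ is the same. Suppose that $e$ is also in a block of Family 1 or 2 for a different quadruple $(A',X',B',Y')$. Each of the following cases contradicts $(*)$.
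\begin{itemize}
\item If $e\subset V\cup W$, then at least four vertices of $e$ lie in the second quadruple. So the shared layers contain at least three of $a_k$, $x_k$, $b_l$ and the vertex of $e$ in $P$. Thus two of $A,X,B$ are shared.
\item If $e$ has shape $(2,2,1)$, then either $\{A,X\}=\{A',X'\}$, or else $B\in\{B',Y'\}$ and $A'\in\{A,X\}$.
\item If $e$ has shape $(3,1,1)$ or $(2,1,1,1)$, then $B=B'$ and $\{A,X\}$ meets $\{A',X'\}$.
\end{itemize}

Finally, consider one quadruple. Its edges from Family 2 contain twins, while its edges from Family 1 do not. Suppose that $e$ lies in two blocks of Family 2, given by $(k,l)$ and $(k',l')$. If $k\ne k'$ and $l\ne l'$, then $e$ contains $a_k,a_{k'},b_l,b_{l'}$, and its fifth vertex lies in $\{x_k,y_l\}\cap\{x_{k'},y_{l'}\}=\emptyset$. If $k=k'$ and $l<l'$, then $b_{l'}$ is the only vertex of $e$ in the part $P$ of the first block. The part $P$ of the second block is contained in that of the first together with $y_l$, and it omits $b_{l'}$. Hence $y_l\in e$ and $y_{l'}\notin e$. The second block now forces $x_k\in e$, which is impossible because $x_k$ and $y_l$ share a part of the first. The case $l=l'$ is symmetric, with $Q$ in place of $P$.

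\noindent\textbf{The remaining edges of shapes $(3,2)$ and $(2,2,1)$.}
Call a 5-graph \emph{negligible} if it can be partitioned into $o(n^2)$ blocks. A 3-graph with $f=o(n)$ times any graph is negligible. By Lemma~\ref{pattern}, so is a patterned 3-graph times a graph with $f=o(n)$.

Fix $V$ and $W$, and let $\cT$ be the set of triples that avoid $W$ and have at least two vertices in $V$. We shall partition the uncovered part of $\cT\times W^{(2)}$. For $Z\subset V$, let $\cT(Z)$ be the set of triples in $\cT$ with at least two vertices in $Z$. If $Z$ is a layer then $f(\cT(Z))\le n$, as we see by fixing the second vertex in $Z$.

For a quadruple, split $\cT(A\cup X)$ into three patterned 3-graphs. The set $\cN$ consists of the triples containing twins. The set $\cF$ consists of the other triples that contain two vertices of $A\cup X$ with indices on a common $h$-line. The set $\cR$ is the rest. Ordering the $h$-lines and fixing the second one that is used, we get $f(\cR)\le n/m$. We write $\cN^h,\cF^h,\cR^h$ when $h$ varies.

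Split $\cN$ into $\cN_P$ and $\cN_Q$, putting $\{a_k,x_k,z\}$ in $\cN_P$ if $z$ lies in the part $P$ of the blocks of Family 2 with this $k$. Let $\cU$ be the set of triples $\{a_k,z,z'\}\in\cT$ with $z\in P$ and $z'\in Q\cup\{x_k\}$, for the same parts. Each triple of $\cU$ arises from just one $k$, and $\cN_P\subset\cU$. Also, $\cU$ is the union of $\cT(A)$ and some blocks whose three parts are layers, one of them being $A$.

Split $[B,Y]$ into the matching $M$ of twins, the graph $L$ of the other pairs with indices on a common $h$-line, and the graph $O$ of the remaining pairs. Note that $f(O)\le n/m$. The edges of $\cT\times W^{(2)}$ covered so far are as follows.
\begin{itemize}
\item For each quadruple, Family 1 covers $\cF$ times the graph of pairs in $B\cup Y$ with distinct indices on a common $h$-line.
\item For each quadruple, the edges of Family 2 that use $y_l$ from the third part give $(\cU\setminus\cN_P)\times M$. Those that use $x_k$ give $\cN\times B^{(2)}$ and $\cN_Q\times(L\cup O)$, and also one of $\cN_P\times[B,Z]$ and $\cN_Q\times[B,Z]$ for each layer $Z\neq B,Y$ of $W$.
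\item For each $g$, Family 3 covers some edges of the sets $[X,A^h,A^{h'}]\times Y^{(2)}$ and $X^{(3)}\times[B^h,Y]$. These come from $\mathcal H_2$ and $\mathcal H_3$ respectively.
\end{itemize}
We divide the uncovered edges $\tau\cup\omega$, where $\tau\in\cT$ and $\omega\in W^{(2)}$, into five cases.

\emph{Case 1: $\omega$ meets two layers that are not the $B$ and $Y$ of a quadruple.} Depending on the pattern of $\tau$, either all or none of the pairs between these layers are uncovered. So these edges are negligible.

\emph{Case 2: $\omega\in[B,Y]$ for some quadruple, and $\tau\not\subset X$.} The uncovered pairs $\omega$ are given by the following table.
\[
\begin{array}{l|cc}
 &\tau\in\cU&\tau\notin\cU\\ \hline
\tau\in\cN_P&[B,Y]&\text{(does not occur)}\\
\tau\in\cN_Q&\emptyset&M\\
\tau\in\cF&O&M\cup O\\
\tau\in\cR&L\cup O&M\cup L\cup O\\
\tau\notin\cT(A\cup X)&L\cup O&[B,Y]\text{ or }\emptyset
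\end{array}
\]
Another quadruple can contribute here only if $B'\in\{B,Y\}$ and $\tau$ contains twins of that quadruple. It then covers all of $[B,Y]$ or none of it. By $(*)$ and edge-disjointness, this affects only the last entry.

Set aside the product of $M$ with $\cT(A\cup X)\setminus(\cU\cup X^{(3)})$. Each $\tau$ is then left with $\emptyset$, $O$, $[B,Y]$ or $L\cup O$, according to its pattern. The first three graphs have $f=o(n)$. The last occurs exactly for $\tau$ in $\cR\setminus X^{(3)}$ or $\cU\setminus\cT(A\cup X)$, and these 3-graphs have $f=o(n)$. So what is left is negligible.

The triples set aside form $\cT(X)\setminus X^{(3)}$ together with some blocks $[A,X,Z]$, where $Z$ is a layer, and the latter contribute a negligible set. We have $f(\cT(X)\setminus X^{(3)})\le n$, and the $K$ matchings $M$ belonging to a given $g$ together form $n$ stars centred in $Y$. So Case 2 needs $(1+o(1))n^2$ blocks for each $g$.

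\emph{Case 3: $\omega\in[B^1\cup\dots\cup B^K,Y]$ and $\tau\subset X$, for some $g$.} We apply Lemma~\ref{absorb} with $\cA=X^{(3)}$, where $\Gamma$ joins all the cubes of $Y$ to all the cubes of the $B^h$. The family $\cS(\tau,uv)$ lists the values of $\Delta$ that are already covered: these can be $\{h\}$, from Family 1, and $\emptyset$, from Family 3.

For $v\in J$ and $S\subset[K]$, let $\Gamma(v,S)$ be the star joining cube $v$ of $Y$ to cube $v$ of each $B^h$ with $h\in S$. Let $[S_i,J_i,J_i',J_i'']$ be the blocks in Lemma~\ref{third}(ii), and let $\cA_i\subset X^{(3)}$ be the union over $p\in[m]^D$ of the blocks $[J_i\times\{p\},J_i'\times\{p\},J_i''\times\{p\}]$. Every triple in $X$ lies in $\cF^h$ or $\cR^h$, so the charge is
\[
\sum_{v\in J}\Big(X^{(3)}\times\Gamma(v,[K])-\sum_h(\cR^h\cap X^{(3)})\times\Gamma(v,\{h\})-\sum_i\cA_i\times\Gamma(v,S_i)\Big).
\]
Here, and in the next case, the number of terms and their coefficients depend only on the objects from Lemma~\ref{third}. So $D$ can indeed be chosen large enough, independently of $N$ and $m$. The number of blocks needed for each $g$ is at most
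\[
m^D|J|\big(n+Kn/m+\epsilon K|J|m^D\big)+o(n^2)=(1+\epsilon K+o(1))n^2.
\]

\emph{Case 4: $\omega\subset Y$ and $\tau\in\cA:=\bigcup_h\cT(A^h\cup X)$, for some $g$.} This is where the saving is made. For a graph $F$ on $[K]$, let $\widehat F$ be the patterned 3-graph of all triples $\{x_k,a_k^h,a_k^{h'}\}$ with $k\in I$ and $hh'\in F$. Thus $f(\widehat F)\le nf(F)$. Let $\cC$ be $\widehat F$ for $F=[K]^{(2)}$. By Lemma~\ref{third}(iii) we can write
\[
\mathcal H_2=2\,[K]^{(2)}\times J^{(2)}+\sum_i\lambda_iF_i\times\Gamma_i,
\]
where there are at most $\epsilon K|J|$ values of $i$ and the $F_i$ and $\Gamma_i$ are complete bipartite graphs.

Identify the cubes of $Y$ with the elements of $J$, and let $\Lambda$ be the set of all $|J|$ loops. We apply Lemma~\ref{absorb} to $\cA$ and the looped clique $\Gamma=\Lambda+J^{(2)}$. By $(*)$, the only edges already covered here come from Families 1 and 3 for this $g$. At a loop, $\cS$ consists of $\emptyset$ and the sets $\{h\}$ with $\tau\in\cF^h$. At any other pair, $\cS$ is $\{\emptyset\}$ if Family 3 covers the corresponding edges, and is empty otherwise. Hence
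\[
\rho=\Big(\sum_h\cF^h-\cA\Big)\times\Lambda-2\,\cC\times J^{(2)}-\sum_i\lambda_i\widehat{F_i}\times\Gamma_i.
\]
Counting the multiplicity of each triple, we have
\begin{align*}
\sum_h\cT(A^h\cup X)&=\cA+(K-1)\cT(X)+\sum_{h<h'}[X,A^h,A^{h'}],\\
\sum_h\cN^h&=\cN^*+2\,\cC.
\end{align*}
Here $\cN^*$ is the disjoint union over $k\in I$ of the blocks whose parts are $\{x_k\}$, $\{a_k^1,\dots,a_k^K\}$ and the set of all other vertices outside $W$. Since $\cF^h=\cT(A^h\cup X)-\cN^h-\cR^h$, it follows that
\begin{align*}
\rho={}&\Big((K-1)\cT(X)-\cN^*+\sum_{h<h'}[X,A^h,A^{h'}]-\sum_h\cR^h\Big)\times\Lambda\\
&-2\,\cC\times\Gamma-\sum_i\lambda_i\widehat{F_i}\times\Gamma_i.
\end{align*}
Now $\Lambda$ is a sum of $|J|$ looped cliques, whereas $\Gamma$ is a single one. As $|J|\ge K$, the number of blocks needed for each $g$ is at most
\[
m^D\big(|J|(2n+o(n))+Kn+\epsilon K|J|n\big)+o(n^2)\le(3+\epsilon K+o(1))n^2.
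\]

\emph{Case 5: $\omega\subset Y$ and $\tau\notin\bigcup_h\cT(A^h\cup X)$, for some $g$.} The layer $Y$ plays the role of $B'$ in $K$ quadruples $(A',X',B',Y')$. Their $2K$ layers in $V$, together with $X,A^1,\dots,A^K$, are distinct by $(*)$. They make up all of $V$ except for two layers $Z_1,Z_2$.

For one of these quadruples, a triple in $\cN$ has no uncovered pairs in $Y$. A triple in $\cF$ is left with a complete $(n/m)$-partite graph, and a triple in $\cR$ is left with $Y^{(2)}$. All of this is negligible. The sets $\cT(Z_1)\times Y^{(2)}$ and $\cT(Z_2)\times Y^{(2)}$ are wholly uncovered, and they need at most $2n^2$ blocks together. All the other triples in this case are left with $Y^{(2)}$. They form boundedly many blocks whose parts are layers, so they contribute a negligible set.

In total, the five cases need at most $|G|(7+2\epsilon K+o(1))n^2$ blocks. The uncovered part of $W^{(3)}\times V^{(2)}$ is dealt with in the same way, taking $\cT=W^{(3)}$ and interchanging $(V,A,X,P)$ with $(W,B,Y,Q)$. Indeed, the construction is symmetric on the four layers of a quadruple, and all that we used about any other layer is that it lies wholly in $P$ or wholly in $Q$. Adding \eqref{count}, and using $|G|>3K$ and $K\ge7/\epsilon$, we see that the number of blocks used for the pair $V,W$ is at most
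\[
|G|\left(\tfrac83K+14+4\epsilon K+o(1)\right)n^2\le\left(\tfrac89+2\epsilon+o(1)\right)(|G|n)^2.
\]

\noindent\textbf{The remaining edges of other shapes.}
No edge of shape $(1,1,1,1,1)$ has been covered, and these edges form $\binom N5$ blocks. Whether an edge of shape $(2,1,1,1)$ or $(3,1,1)$ has been covered depends only on the pattern of its pair or triple and on the layers of its other vertices. By Lemma~\ref{pattern}, the uncovered ones need $O(n)$ blocks.

Now consider the edges with at least four vertices in a given class $U$. Those inside $U$ are all uncovered. For the others, being covered depends only on the pattern of the four vertices in $U$, on the label in $G\times J$ of the cube containing the fifth vertex, and on whether that vertex is before or after $U$. By Lemma~\ref{pattern}, the uncovered ones need at most $C(|G|n)^2$ blocks, where $C$ does not depend on $N$.

Putting everything together, we have
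\[
f_5(N|G|n)\le\left(\binom N2\left(\tfrac89+2\epsilon\right)+CN+o(1)\right)(|G|n)^2.
\]
The function $f_5$ is non-decreasing, and the ratio of consecutive values of $n=|J|m^D$ tends to $1$. Hence $c_5\le\frac89+2\epsilon+2C/N$. Letting $N\to\infty$ and then $\epsilon\to0$ completes the proof.
\end{proof}

The bound passes to all higher uniformities by arguments from \cite{lmt,lt}, which we recall.

\begin{corollary}
For every $r\ge4$ we have $c_r\le(8/9)^{\lfloor(r+2)/6\rfloor}$. In particular, $c_r<1$ if and only if $r\ge4$.
\end{corollary}

\begin{proof}
Taking the link of a vertex gives $f_{2d}(n)\le f_{2d+1}(n+1)$, and so $c_{2d}\le c_{2d+1}$. Next let $r=2d+1$ and $r'=2d'+1$. Grouping the $(r+r'+1)$-sets by their $(r+1)$th vertex gives
\[
f_{r+r'+1}(n)\le\sum_i f_r(i-1)f_{r'}(n-i).
\]
Since $\sum_i\binom{i-1}{d}\binom{n-i}{d'}=\binom{n}{d+d'+1}$, we get $c_{r+r'+1}\le c_rc_{r'}$. Taking $r'=1$ and $r'=5$, we find that $c_{r+2}\le c_r$ and $c_{r+6}\le c_5c_r$ for odd $r$. Thus $c_r\le c_5^k$ whenever $r\ge6k-2$. The result now follows from Theorem~\ref{main} and the fact that $c_1=c_2=c_3=1$.
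\end{proof}

\end{document}
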